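\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\def\BQ{\mathbf{Q}}
\def\BZ{\mathbf{Z}}
\def\BN{\mathbf{N}}
\def\BC{\mathbf{C}}
\def\BT{\mathbf{T}}
\def\BD{\mathbf{D}}
\def\CL{\mathcal{L}}
\def\CF{\mathcal{F}}
\def\CO{\mathcal{O}}
\def\CW{\mathcal{W}}
\def\CR{\mathscr{R}}
\def\fm{\mathfrak{m}}
\def\fb{\mathfrak{b}}
\def\fn{\mathfrak{n}}
\def\GG{\mathsf{G}}
\def\BB{\mathsf{B}}
\def\NN{\mathsf{N}}
\def\GL{\mathrm{GL}}
\def\ad{\operatorname{ad}}
\def\ord{\operatorname{ord}}
\def\unr{\operatorname{unr}}
\def\tr{\operatorname{tr}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Sel{\operatorname{Sel}}
\def\Max{\operatorname{Max}}
\def\rig{\mathrm{rig}}
\def\cris{\mathrm{cris}}
\def\dd{\mathrm{d}}
\def\Qpbar{\overline{\BQ}_p}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
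\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Derivatives of Frobenius and Non-vanishing of Adjoint $\CL$-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Greenberg conjectured that the $\CL$-invariant attached to a trivial zero is never zero. We prove this for the adjoint representations of a Zariski dense set of automorphic points in the big Hecke algebra of a definite unitary group. The tame level is fixed, while the rank and the $p$-adic fields are arbitrary. The main step shows that every form which is Steinberg at $p$ lies in a family on which the ratios of the Frobenius eigenvalues are generically local coordinates. No transcendence theory is used, and nothing is assumed about the Fontaine--Mazur $\CL$-invariants of the Steinberg form.
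\end{abstract}

\section*{Introduction}

Let $A$ be an elliptic curve over $\BQ$ with split multiplicative reduction at $p$. The formula conjectured in \cite{MTT} and proved by Greenberg and Stevens \cite{GS} expresses $L_p'(A,1)$ as the algebraic part of $L(A,1)$ times the invariant $\CL(A)=\log_p q_A/\ord_p q_A$. To deduce the order of the zero from it, one must know that $\CL(A)\neq 0$. This follows from the transcendence of the Tate period $q_A$ \cite{BDGP}. Greenberg \cite{Gre} defined $\CL$-invariants of ordinary Galois representations and conjectured that they do not vanish, and Benois \cite{Ben} extended the definition to refined representations.

The proof of Greenberg and Stevens identifies $\CL(A)$ with a derivative of a Frobenius eigenvalue. Colmez \cite{Col} showed that this identity is local, and Xie extended it to any dimension. For maximal monodromy his result reads as follows; here $w_\delta$ is the weight of a character $\delta$.

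\begin{thm}[\cite{Xie}]\label{thm:xie}
Consider a family of $n$-dimensional representations of $G_{\BQ_p}$ with a triangulation of parameters $(\delta_1,\dots,\delta_n)$. Suppose that the fibre at $x$ is semistable with monodromy of rank $n-1$, and that $-w_{\delta_1}<\dots<-w_{\delta_n}$ at $x$. Let $\CL_1,\dots,\CL_{n-1}$ be the Fontaine--Mazur invariants of this fibre. Then at $x$
$$\dd\log\frac{\delta_{m+1}(p)}{\delta_m(p)}=\CL_m\,\dd(w_{\delta_m}-w_{\delta_{m+1}})\qquad(1\le m<n).$$
\end{thm}

So the Jacobian of the Frobenius eigenvalues with respect to the Hodge--Tate weights equals $\CL_1\cdots\CL_{n-1}$ at $x$. At a crystalline point of a global family the same Jacobian is the Greenberg--Benois invariant of the adjoint representation, and it is no longer determined locally. The state of the non-vanishing problem for this invariant is as follows.

(1) For modular forms over $\BQ$ the Jacobian is a multiple of $\dd\log a_p/\dd k$ (Hida \cite{Hida04}, Mok \cite{Mok}). As $a_p$ is not constant, the invariant is generically nonzero in a family.

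(2) With several primes above $p$, or in higher rank, the invariant is a determinant of size greater than one \cite{Hida06,Ros}, and non-constancy no longer suffices. Theorem \ref{thm:xie} and \cite{BDGP} settle the families which pass through a symmetric power of an elliptic curve that is multiplicative at all primes above $p$, provided these primes have degree one.

(3) For potentially abelian representations the problem concerns determinants of $p$-adic logarithms of algebraic numbers.

(4) The works \cite{Ding,GR,BGW,He} relate the $\CL$-invariants of $\GL_n$ to automorphic ones and to the $p$-adic Langlands program. Their subject is the comparison of invariants rather than non-vanishing.

In this paper we prove non-vanishing on a Zariski dense set in every rank, for representations that need not be related to elliptic curves or to characters. Let $p$ be odd. Let $G$ be a definite unitary group in $n\ge2$ variables attached to a CM extension $F/F^+$ in which the primes above $p$ split. Fix a tame level. Let $\BT_\fm$ be the big Hecke algebra localized at a maximal ideal $\fm$ whose residual representation is absolutely irreducible over $F(\mu_{p^\infty})$. (The standard conventions on $G$ and the level are listed in Section \ref{sec:aut}.) Suppose that an automorphic representation $\pi$ belongs to $\fm$ and is unramified at $p$, and that $\CF$ is a regular refinement of $\pi$, that is, a generic and non-critical one. Then the trace zero adjoint representation of $\pi$ has a Greenberg--Benois invariant $\CL(\pi,\CF)$; see Definition \ref{defn:L}. It is a determinant of size
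$$e=(n-1)\cdot\#\{v\mid p\},$$
where $v$ runs over places of $F^+$. Our main theorem is the following.

\begin{thm}\label{thm:main}
The automorphic representations $\pi$ that belong to $\fm$, are unramified at $p$, and have a regular refinement $\CF$ with $\CL(\pi,\CF)\neq0$ are Zariski dense in $\operatorname{Spec}\BT_\fm$.
\end{thm}

In particular every irreducible component of $\operatorname{Spec}\BT_\fm$ contains a dense set of such points. No auxiliary level is added. There is no condition on the residual representation at $p$, nor on the splitting or ramification of $p$ in $F^+$.

The points come from the following more precise statement. We say that $\pi$ is \emph{Steinberg} if $\pi_v$ is an unramified twist of the Steinberg representation for all $v\mid p$. Let $\Delta$ be the set of the $e$ pairs $\alpha=(v,m)$ with $v\mid p$ and $1\le m<n$. For a weight $\lambda$ and $s=(s_\alpha)\in\BN^\Delta$, let $\lambda+s\omega$ be the weight obtained by widening the gap between the $m$-th and the $(m+1)$-st Hodge--Tate weight by $s_{v,m}$, at every embedding above $v$.

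\begin{thm}\label{thm:family}
Let $\pi_0$ be a Steinberg automorphic representation of weight $\lambda$ belonging to $\fm$. Then $\pi_0$ defines a point $x$ of an irreducible affinoid family $Y$ of finite slope eigenforms, finite and surjective over a polydisc with coordinates $(s_\alpha)_{\alpha\in\Delta}$, with the following properties.
\begin{enumerate}
\item The ratios $f_\alpha\in\CO(Y)^\times$ of consecutive normalized Frobenius eigenvalues satisfy $\bigwedge_{\alpha\in\Delta}\dd f_\alpha\neq0$ on a dense Zariski open subset of $Y$.
\item There is an integer $b\ge1$ such that, for all $s$ in a subset of density one of $(b\BN)^\Delta$, every point of $Y$ above $s$ comes from a pair $(\pi,\CF)$, with $\pi$ of weight $\lambda+s\omega$ and unramified at $p$, $\CF$ regular, and $\CL(\pi,\CF)\neq0$.
\end{enumerate}
\end{thm}

A case of special interest is $\lambda=0$. Then $Y$ can be taken to be a piece of a Hida family, and the invariant is the one originally defined by Greenberg.

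We do not prove Greenberg's conjecture at every point, and we do not decide whether the Fontaine--Mazur invariants of $\pi_0$ vanish. Theorem \ref{thm:family} holds whether they do or not. It also holds when $\pi_0$ is critical, so that Theorem \ref{thm:xie} does not apply.

Here is an outline of the proof. Theorem \ref{thm:xie} says in particular that $f_\alpha$ does not move to first order when $s_\alpha$ is held fixed. We replace this by an exact statement along subfamilies, which no longer mentions the constant $\CL_\alpha$. Number the elements of $\Delta$ as $\alpha_1,\dots,\alpha_e$. We prove the following ``flag property''.

\begin{thm}\label{thm:flag}
There are irreducible closed subfamilies $\{x\}=Y_0\subset Y_1\subset\dots\subset Y_e=Y$ with $\dim Y_j=j$ such that, for $1\le j\le e$, the function $f_{\alpha_j}$ is constant on $Y_{j-1}$ and is not constant on $Y_j$.
\end{thm}

The $Y_j$ are families of forms that are classical along a Levi subgroup. Constancy comes from the monodromy at $x$, and non-constancy comes from complex absolute values. A lemma on differentials turns the flag property into Theorem \ref{thm:family}(1). Thus a determinant of size $e$ is handled by $e$ statements of non-constancy, each as elementary as the one in (1) above. Theorem \ref{thm:main} follows because Steinberg points are themselves Zariski dense.

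Several tools are borrowed. The partially classical families are a variant of the constructions of Chenevier \cite{Che} and Loeffler \cite{Loe}. The continuation of crystalline periods goes back to Kisin \cite{Kis}, and we use it in the form given by \cite{KPX}. Selmer groups are controlled by the theorems of Newton and Thorne \cite{NT,Tho22}. The density of Steinberg points, which is only an auxiliary step here, is deduced from Kottwitz's Euler--Poincar\'e functions \cite{Kot} and from the congruences with supercuspidal forms used in \cite{Sch,EP,FS}.

Section \ref{sec:aut} collects known facts on automorphic forms, and Section \ref{sec:L} defines the adjoint $\CL$-invariant. The partially classical families are constructed in Section \ref{sec:fam}, and the flag property is proved in Section \ref{sec:flag}. Section \ref{sec:st} treats the density of Steinberg points. In Section \ref{sec:proof} we prove Theorems \ref{thm:family} and \ref{thm:main}. Section \ref{sec:rel} compares the result with Theorem \ref{thm:xie}.

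\section*{Notation}

Let $p$ be an odd prime and $n\geq2$. We fix an isomorphism $\Qpbar\cong\BC$. Let $E\subset\Qpbar$ be a finite extension of $\BQ_p$, enlarged whenever necessary, with ring of integers $\CO$ and uniformizer $\varpi$. We normalize $\log_p p=0$.

Let $S_p$ be the set of places of $F^+$ above $p$. For $v\in S_p$ put $K_v=F_v^+$, with ring of integers $\CO_v$, uniformizer $\varpi_v$, normalized valuation $\ord_v$ and residue cardinality $q_v$. Let $\Sigma_v$ be the set of embeddings $K_v\to E$, and put $\log_v=\log_p\circ N_{K_v/\BQ_p}$. Let $\unr(a)$ be the character $z\mapsto a^{\ord_v z}$ of $K_v^\times$.

Uniformizers correspond to geometric Frobenius elements, and the cyclotomic character has Hodge--Tate weight $-1$. The \emph{Frobenius eigenvalues} of a semistable representation of $G_{K_v}$ are the eigenvalues of geometric Frobenius on its Weil--Deligne representation. The monodromy $N$ maps the eigenspace of $\phi$ into that of $\phi/q_v$. We write $\CR(\delta)$ for the $(\varphi,\Gamma)$-module of rank one attached to a character $\delta$ of $K_v^\times$. If $\delta=\unr(\phi)\prod_{\sigma\in\Sigma_v}\sigma^{-k_\sigma}$, then $\CR(\delta)$ is crystalline with Frobenius eigenvalue $\phi$ and Hodge--Tate weights $k_\sigma$.

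\section{Some facts on automorphic forms}\label{sec:aut}

Let $F/F^+$ be a CM extension, unramified at all finite places, in which all $v\in S_p$ split. Let $G/F^+$ be a unitary group in $n$ variables for $F/F^+$, compact at infinity and quasi-split at all finite places. Let $S\supset S_p$ be a finite set of split places. For $v\in S$ choose a place of $F$ above $v$. This identifies $G(F^+_v)$ with $\GL_n(F_v^+)$, and $G_{F^+_v}$ with a decomposition group in $G_F$. Put $G_p=\prod_{v\in S_p}\GL_n(K_v)$.

Fix a tame level $U^p=\prod_{v\nmid p} U_v$ that is hyperspecial outside $S$ and such that some $U_v$ is torsion free. Every compact open subgroup $K\subset G_p$ then acts freely, with finitely many orbits, on
$$X=G(F^+)\backslash G(\mathbf{A}_{F^+}^\infty)/U^p .$$
For a $K$-module $M$ put
$$S(K,M)=\{f:X\to M:\ f(xk)=k^{-1}f(x)\text{ for }k\in K\}\cong M^{X/K}.$$
This functor is exact.

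Let $\BT$ be the inverse limit over $K$ of the $\CO$-algebras generated on $S(K,\CO)$ by the spherical Hecke operators at split places outside $S$. It is a finite product of local rings, and it acts faithfully on the continuous functions $C(X,\CO)$. If $M$ is a smooth $\CO/\varpi^k[K]$-module, then $S(K,M)=(C(X,\CO/\varpi^k)\otimes M)^K$ is a discrete $\BT$-module. Passing to the limit, $\BT$ acts with continuous orbit maps on $S(K,M)$ for every unitary Banach representation $M$ of $K$.

We fix a maximal ideal $\fm$ of $\BT$, and we assume throughout that \emph{the associated residual representation is absolutely irreducible on $G_{F(\mu_{p^\infty})}$.}

Put $\GG=\prod_{v\in S_p}\prod_{\sigma\in\Sigma_v}\GL_{n/E}$, so that $G_p\subset\GG(E)$. Let $\BB\subset\GG$ be the upper triangular Borel subgroup and $\NN$ the \emph{lower} triangular unipotent subgroup. A \emph{weight} is a family of integers $\lambda=(\lambda_{\sigma,j})$ with $\lambda_{\sigma,1}\le\dots\le\lambda_{\sigma,n}$, viewed as a character of $\BB$. Let $V_\lambda$ be the space of regular functions $\Phi$ on $\GG$ with $\Phi(bg)=\lambda(b)\Phi(g)$ for $b\in\BB$. Under right translation the $V_\lambda$ are the irreducible algebraic representations of $\GG$. We have
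$$S(K,V_\lambda)\otimes_E\Qpbar=\bigoplus_\pi(\pi_p^K)^{\oplus m(\pi)},$$
where $\pi$ runs over the automorphic representations of weight $\lambda$ with nonzero $U^p$-invariants, and $m(\pi)\geq 1$. The algebra $\BT$ acts on the summand of $\pi$ by a character $t\mapsto t(\pi)$. We say that $\pi$ \emph{belongs to} $\fm$ if this character factors through $\BT_\fm$.

Let $\mathcal{G}_n=(\GL_n\times\GL_1)\rtimes\{1,\jmath\}$ be the group of \cite{CHT}. We use the following known results.

\begin{thm}\label{thm:known}
\begin{enumerate}
\item $($\cite[\S3.4]{CHT}, \cite[\S6]{Tho12}$)$ The ring $\BT_\fm$ is complete, local and Noetherian. There is a continuous homomorphism $r:G_{F^+,S}\to\mathcal{G}_n(\BT_\fm)$ with $\CO^\times$-valued multiplier, whose restriction $\rho:G_F\to\GL_n(\BT_\fm)$ specializes to the Galois representation $\rho_\pi$ of every $\pi$ belonging to $\fm$.
\item $($\cite{Lab,Car12,Car14}$)$ Let $\pi$ have weight $\lambda$ and belong to $\fm$. Its base change to $\GL_n/F$ is cuspidal, and $\pi_v$ is tempered for $v\in S$. For $v\in S_p$ the representation $\rho_\pi|_{G_{K_v}}$ is de Rham with Hodge--Tate weights $\lambda_{\sigma,j}+j-1$. For all $v\in S$ the Frobenius semisimple Weil--Deligne representation of $\rho_\pi$ at $v$ is the Langlands parameter of $\pi_v\otimes|\det|^{(1-n)/2}$.
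\item $($\cite{Tho22}, extending \cite{NT}$)$ For such $\pi$ we have $H^1_f(F^+,\ad r_\pi)=0$.
\end{enumerate}
\end{thm}

Part 3 requires the irreducibility of $\rho_\pi$ over $F(\mu_{p^\infty})$, which holds by our assumption on $\fm$.

Let $I\subset G_p$ be the Iwahori subgroup of integral matrices that are lower triangular modulo $\varpi_v$. For $1\le m\le n$ put $t_{v,m}=\mathrm{diag}(\varpi_v1_m,1_{n-m})\in\GL_n(K_v)$. Let $\Xi$ be the monoid generated by $I$ and the $t_{v,m}$. If $M$ is a $\Xi$-module, the double cosets $It_{v,m}I=\coprod g_iI$ define commuting operators
$$(U_{v,m}f)(x)=\sum_i g_i\,f(xg_i)$$
on $S(I,M)$. Their product $U$ is the operator of $It_0I$, where $t_0=\prod_{v,m}t_{v,m}$.

\begin{lem}\label{lem:eigen}
Let $\pi$ belong to $\fm$, and suppose that the $U_{v,m}$ act on a nonzero vector of $\pi_p^I$ by scalars $u_{v,m}$. Put $u_{v,0}=1$. Then $\rho_\pi|_{G_{K_v}}$ is semistable with Frobenius eigenvalues $\phi_{v,j}=q_v^{j-1}u_{v,j}/u_{v,j-1}$. If $\pi$ is Steinberg, then $\phi_{v,j+1}=q_v\phi_{v,j}$ and $N$ has rank $n-1$.
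\end{lem}

\begin{proof}
The Iwahori invariants of $\pi_v$ are identified with its Jacquet module. This shows that $\pi_v$ is a subquotient of the normalized induction of unramified characters $\chi_1,\dots,\chi_n$ with $u_{v,m}=q_v^{m(n-m)/2}\prod_{j\le m}\chi_j(\varpi_v)$. By Theorem \ref{thm:known} the representation is semistable with eigenvalues $q_v^{(n-1)/2}\chi_j(\varpi_v)=\phi_{v,j}$. For the twist of the Steinberg representation by $\unr(c)\circ\det$ we have $u_{v,m}=c^m$, and the Langlands parameter has monodromy of rank $n-1$.
\end{proof}

\section{Refinements and adjoint $\CL$-invariants}\label{sec:L}

Let $\pi$ belong to $\fm$ and be unramified at $p$. Let $k_{\sigma,1}<\dots<k_{\sigma,n}$ be its Hodge--Tate weights. A \emph{refinement} $\CF$ of $\pi$ is an ordering $\phi_{v,1},\dots,\phi_{v,n}$ of the Frobenius eigenvalues for each $v\in S_p$. When the eigenvalues are distinct, it determines a triangulation of $D_v=\BD_\rig(\rho_\pi|_{G_{K_v}})$.

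\begin{defn}
The refinement $\CF$ is \emph{regular} if $\phi_{v,i}/\phi_{v,j}\notin\{1,q_v\}$ for $i\ne j$, and if the $j$-th parameter of the triangulation is $\unr(\phi_{v,j})\prod_\sigma\sigma^{-k_{\sigma,j}}$ for all $v$ and $j$.
\end{defn}

Fix a regular refinement. Let $W=\ad^0r_\pi$ be the trace zero part of $\ad r_\pi$. Inside $\BD_\rig(W|_{G_{K_v}})=\End^0(D_v)$ let $\fb_v$ consist of the endomorphisms that preserve the triangulation, and let $\fn_v\subset\fb_v$ consist of those that vanish on the graded pieces. As the $\phi_{v,j}$ are distinct, $H^0(\End^0(D_v)/\fb_v)=0$. So $H^1(\fb_v)$ is a subspace of $H^1(K_v,W)$. The diagonal entries of a class $c_v\in H^1(\fb_v)$ are elements $c_{v,1},\dots,c_{v,n}$ of $H^1(K_v,E)=\Hom(K_v^\times,E)$ with sum zero.

Let $\Sel(\pi,\CF)$ be the space of $c\in H^1(G_{F^+,S},W)$ such that $c_v\in H^1(\fb_v)$ for all $v\in S_p$, and such that for all $\alpha=(v,m)\in\Delta$
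\begin{equation}\label{eq:lw}
c_{v,m+1}-c_{v,m}=\ell_\alpha(c)\ord_v-w_\alpha(c)\log_v
\end{equation}
with $\ell_\alpha(c),w_\alpha(c)\in E$. We obtain two linear maps $\ell,w:\Sel(\pi,\CF)\to E^\Delta$.

\begin{lem}\label{lem:inj}
The map $w$ is injective.
\end{lem}

\begin{proof}
Suppose that $w(c)=0$. By Theorem \ref{thm:known}(3) it suffices to show that $c_v\in H^1_f$ for all $v\in S$.

If $v\nmid p$, the Weil--Deligne representation of $\rho_\pi$ at $v$ is pure, because $\pi_v$ is tempered. Hence $H^0(F^+_v,W(1))=0$, and so $H^1(F_v^+,W)=H^1_f(F_v^+,W)$.

Let $v\mid p$. For a crystalline $(\varphi,\Gamma)$-module $D$, the space $H^1_f(D)$ is the cokernel of $\BD_\cris(D)\to\BD_\cris(D)\oplus\BD_{\mathrm{dR}}(D)/\mathrm{Fil}^0$, and the kernel of this map is $H^0(D)$; see \cite[\S1.4]{Ben} and \cite[\S2]{Nak}. In particular $H^1_f(\fb_v)\to H^1_f(\fb_v/\fn_v)$ is surjective. The $c_{v,j}$ are multiples of $\ord_v$, so the image of $c_v$ lies in $H^1_f(\fb_v/\fn_v)$. It remains to see that $H^1(\fn_v)=H^1_f(\fn_v)$. All Hodge--Tate weights of $\fn_v$ are negative, so
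$$\dim H^1_f(\fn_v)=\dim H^0(\fn_v)+[K_v:\BQ_p]\operatorname{rank}\fn_v .$$
No ratio of Frobenius eigenvalues is $q_v$, so $H^2(\fn_v)=0$ by duality. The Euler characteristic formula now gives the same dimension for $H^1(\fn_v)$.
\end{proof}

Poitou--Tate duality shows that $w$ is also surjective. We do not rely on this, since at the points of Theorem \ref{thm:family} surjectivity will be seen directly.

\begin{defn}\label{defn:L}
The \emph{adjoint $\CL$-invariant} is $\CL(\pi,\CF)=\det(\ell\circ w^{-1})$.
\end{defn}

Up to a nonzero normalizing constant this is the invariant of Greenberg \cite{Gre} and Benois \cite{Ben} for $W$ and the local conditions $\fn_v$, in the form used over number fields in \cite{Hida06,Ros}. The exceptional subquotients are the $\fb_v/\fn_v$. It is the factor predicted in the $e$-th derivative of the adjoint $p$-adic $L$-function at its trivial zero.

\section{Partially classical families}\label{sec:fam}

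In this section and the next one we fix a Steinberg $\pi_0$ of weight $\lambda$ belonging to $\fm$.

\subsection{Coefficient modules}

For $\alpha=(v,m)\in\Delta$ and $g\in\GG$, let $d_\alpha(g)$ be the product over $\sigma\in\Sigma_v$ of the lower right minors of size $n-m$ of $g_\sigma$. Then $d_\alpha\in V_{\omega_\alpha}$, where $\omega_\alpha$ has the entries $(0^m,1^{n-m})$ at each $\sigma\in\Sigma_v$ and is zero elsewhere. We write $s\omega=\sum s_\alpha\omega_\alpha$ and $d^s=\prod d_\alpha^{s_\alpha}$. Note that $d_\alpha=1$ on $\NN$.

Let $\NN_0\subset\NN^{\mathrm{an}}$ be the closed unit polydisc for the matrix entries. Put $\Omega=\BB^{\mathrm{an}}\NN_0$. This open subset of $\GG^{\mathrm{an}}$ is stable under right multiplication by $\Xi$, by the Iwahori decomposition and because $t_{v,m}^{-1}\NN_0t_{v,m}\subset\NN_0$. Let $M$ be the space of analytic functions $\Phi$ on $\Omega$ with $\Phi(bz)=\lambda(b)\Phi(z)$. Restriction identifies $M$ with the Tate algebra $\CO(\NN_0)$, and we give it the supremum norm.

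For $g\in\Xi$ put $j_\alpha(z,g)=d_\alpha(zg)/d_\alpha(z)$. This is a function of $z\in\BB^{\mathrm{an}}\backslash\Omega=\NN_0$, and $j_\alpha(z,gg')=j_\alpha(z,g)j_\alpha(zg,g')$. Checking on generators of $\Xi$, we find
$$j_\alpha(\cdot,g)\in d_\alpha(g)\big(1+\varpi\,\CO(\NN_0)^\circ\big),\qquad d_\alpha(g)\in\BQ_p^\times .$$
So $\log_pj_\alpha(\cdot,g)$ is analytic on $\NN_0$, and is bounded independently of $g$.

Let $\CW=\Max(A)$ be the polydisc $\{|s_\alpha|\le|p|^c:\alpha\in\Delta\}$, where $c$ is a large integer. Then
\begin{equation}\label{eq:action}
(g\Phi)(z)=\exp\Big(\sum_{\alpha}s_\alpha\log_pj_\alpha(z,g)\Big)\Phi(zg)
\end{equation}
defines an $A$-linear action of $\Xi$ on $M\widehat\otimes A$. The group $I$ acts continuously by isometries. The element $t_0$ acts compactly, since $t_0^{-1}\NN_0t_0$ lies in the polydisc of radius $|\varpi|$.

Put $b=(p-1)p^c$. For $s\in(b\BN)^\Delta$ the exponential in \eqref{eq:action} equals $|d^s(g)|_p\prod_\alpha j_\alpha(z,g)^{s_\alpha}$. Hence in the fibre at $s$
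\begin{equation}\label{eq:special}
(g\Phi)(z)\,d^s(z)=|d^s(g)|_p\cdot(\Phi d^s)(zg).
\end{equation}
So this fibre contains $d^{-s}V_{\lambda+s\omega}$, which is $V_{\lambda+s\omega}$ with its action twisted by $g\mapsto|d^s(g)|_p$.

Let $J\subset\Delta$. Let $\CW_J=\Max(A_J)$ be the subspace of $\CW$ where $s_\alpha=0$ for $\alpha\in J$. Let $\mathsf{P}_J\supset\BB$ be the parabolic subgroup whose Levi factor $\mathsf{L}_J$ has the simple roots $(\sigma,m)$ with $\sigma\in\Sigma_v$ and $(v,m)\in J$. For such a root let $\partial_{\sigma,m}$ be differentiation along left multiplication by the elementary matrix $E_{m+1,m}$ in the factor $\sigma$. Put
$$M_J=\big\{\Phi\in M:\ \partial_{\sigma,m}^{\,\lambda_{\sigma,m+1}-\lambda_{\sigma,m}+1}\Phi=0\ \text{ for all these }(\sigma,m)\big\}.$$
The $\partial_{\sigma,m}$ commute with right translations. They kill $j_\beta(\cdot,g)$ for $\beta\notin J$, because this function is left invariant under $\mathsf{P}_J$. Therefore $M_J\widehat\otimes A_J$ is a $\Xi$-submodule of $M\widehat\otimes A_J$.

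Write $\NN=\NN_J\NN^J$, where $\NN_J=\NN\cap\mathsf{L}_J$ and $\NN^J$ is the unipotent radical of the parabolic opposite to $\mathsf{P}_J$. The operators defining $M_J$ are those of the Bernstein--Gelfand--Gelfand resolution \cite{Jon}. They take $M$ to spaces of $\BB$-equivariant functions, so their vanishing can be tested on $\NN_0$. There they involve only the variable in $\NN_J$. Their common kernel in that variable is the irreducible representation $V_\lambda^J$ of $\mathsf{L}_J$ of weight $\lambda$, realized in polynomials on $\NN_J$. Thus
\begin{equation}\label{eq:MJ}
M_J=V^J_\lambda\otimes\CO(\NN^J_0).
\end{equation}
In particular $M_\emptyset=M$ and $M_\Delta=V_\lambda$.

\subsection{Classicality}

We call $s\in\CW_J$ \emph{integral} if $s\in(b\BN)^\Delta$. We say that a property holds for \emph{large} integral $s\in\CW_J$ if it holds whenever all $s_\beta$ with $\beta\notin J$ exceed some constant. Write $M_{J,s}$ for $M_J$ with the action \eqref{eq:action} at $s$.

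\begin{prop}\label{prop:classical}
Let $h$ be a real number. For large integral $s\in\CW_J$, every eigenvector of $U$ in $S(I,M_{J,s})\otimes_E\Qpbar$ of slope at most $h$ lies in $S(I,d^{-s}V_{\lambda+s\omega})\otimes_E\Qpbar$.
\end{prop}

\begin{proof}
The weights $\lambda$ and $\lambda+s\omega$ have the same gaps at the roots in $J$, so $d^{-s}V_{\lambda+s\omega}\subset M_{J}$. Let $Q$ be the quotient.

Fix an integer $k$. A polynomial on $\NN^J$ extends to a left $\mathsf{P}_J$-invariant regular function on $\mathsf{P}_J\NN^J$, which is the locus in $\GG$ where $\prod_{\beta\notin J}d_\beta\ne0$. For large $s$ its product with $d^s$ is regular on $\GG$, and thus lies in $V_{s\omega}$. On the other hand, $V_\lambda^J\otimes1$ is the space of $\NN^J$-invariants of $V_\lambda$. Since $V_\lambda V_{s\omega}\subset V_{\lambda+s\omega}$, we conclude that for large $s$ the space $d^{-s}V_{\lambda+s\omega}$ contains all elements of \eqref{eq:MJ} of degree less than $k$ in the entries of $\NN^J$.

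On $\NN_0$ we have $(t_0\Phi)(z)=\epsilon\,\lambda(t_0)\Phi(t_0^{-1}zt_0)$ with a constant $\epsilon$ of absolute value one. So $t_0$ has norm at most $|\lambda(t_0)||\varpi|^k$ on $Q$. As $I$ acts by isometries, the same bound holds for $U$ on $S(I,Q)$. Choose $k$ such that this bound is less than $|p|^h$. Then an eigenvector of slope at most $h$ maps to zero in $S(I,Q)\otimes\Qpbar$.
\end{proof}

\subsection{A flag of families}

Fix $h$ at least as large as the slope of $U$ on the line $\pi_{0,p}^I$. Each $S(I,M_J\widehat\otimes A_J)$ is an orthonormalizable Banach $A_J$-module on which $U$ is compact. After increasing $c$, all of these modules have slope $\le h$ decompositions, and these commute with base change \cite{Buz}. Let $P_J$ be the $\fm$-component of the part of slope $\le h$. It is a finite projective $A_J$-module. For $J'\subset J$ we have a Hecke equivariant inclusion
\begin{equation}\label{eq:nested}
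P_J\subset P_{J'}\otimes_{A_{J'}}A_J .
\end{equation}

Let $\mathcal{H}\subset\End_A(P_\emptyset)$ be the $A$-algebra generated by $\BT_\fm$ and the $U_{v,m}$, and put $Z=\Max(\mathcal{H})$. The space $Z$ is finite over $\CW$. The map $\BT_\fm\to\mathcal{H}$ is continuous, so $r$ and $\rho$ define families on $Z$. Let $u_{v,m}\in\mathcal{H}^\times$ be the image of $U_{v,m}$, and $u_{v,0}=1$. Put
$$a_{v,j}=q_v^{j-1}\frac{u_{v,j}}{u_{v,j-1}},\qquad f_{v,m}=\frac{a_{v,m+1}}{a_{v,m}},\qquad s_{v,<j}=\sum_{m<j}s_{v,m},$$
and define characters $\delta_{v,j}:K_v^\times\to\mathcal{H}^\times$ by
\begin{equation}\label{eq:delta}
\delta_{v,j}=\unr(a_{v,j})\cdot\exp(-s_{v,<j}\log_v)\cdot\prod_{\sigma\in\Sigma_v}\sigma^{-(\lambda_{\sigma,j}+j-1)} .
\end{equation}

A point $y\in Z$ above an integral $s$ is \emph{classical} if its eigensystem occurs in $S(I,d^{-s}V_{\lambda+s\omega})$. It then comes from an automorphic representation of weight $\lambda+s\omega$ belonging to $\fm$. We have $|d^s(t_{v,j})/d^s(t_{v,j-1})|_p=q_v^{-s_{v,<j}}$, where $t_{v,0}=1$. So by \eqref{eq:special} and Lemma \ref{lem:eigen} the representation $\rho_y|_{G_{K_v}}$ is semistable, with Frobenius eigenvalues and Hodge--Tate weights
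\begin{equation}\label{eq:phi}
\phi_{v,j}(y)=a_{v,j}(y)\,q_v^{s_{v,<j}},\qquad k_{\sigma,j}(y)=\lambda_{\sigma,j}+j-1+s_{v,<j}.
\end{equation}
Moreover $\delta_{v,j}$ specializes at $y$ to $\unr(\phi_{v,j}(y))\prod_\sigma\sigma^{-k_{\sigma,j}(y)}$.

The representation $\pi_0$ defines a classical point $x$ above $s=0$, and $f_{v,m}(x)=q_v$.

Number $\Delta=\{\alpha_1,\dots,\alpha_e\}$ and put $J_j=\{\alpha_{j+1},\dots,\alpha_e\}$ for $0\le j\le e$. Thus $\dim\CW_{J_j}=j$.

\begin{prop}\label{prop:chain}
There are reduced irreducible closed subspaces $\{x\}=Y_0\subset Y_1\subset\dots\subset Y_e$ of $Z$ such that $Y_j$ is finite and surjective over $\CW_{J_j}$. All points of $Y_j$ above large integral $s\in\CW_{J_j}$ are classical. These points are Zariski dense in $Y_j$, whatever lower bound is imposed on $s$.
\end{prop}

\begin{proof}
By \eqref{eq:nested} each $P_J$ is an $\mathcal{H}$-module, and the supports $Z_J$ satisfy $Z_J\subset Z_{J'}$ for $J'\subset J$. As $P_J$ is torsion free over $A_J$, every irreducible component of $Z_J$ is finite and surjective over $\CW_J$. We have $x\in Z_\Delta$. Put $Y_0=\{x\}$, and let $Y_j$ be an irreducible component of $Z_{J_j}$ containing $Y_{j-1}$.

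A point of $Z_J$ above $s$ is the eigensystem of an eigenvector in the fibre of $P_J$ at $s$. So Proposition \ref{prop:classical} gives the second assertion. A proper closed subset of $Y_j$ has dimension less than $j$, so its image in $\CW_{J_j}$ is a proper closed subset. The large integral points are Zariski dense in $\CW_{J_j}$, and the last assertion follows.
\end{proof}

\section{The flag property}\label{sec:flag}

\subsection{Monodromy persists}

The next proposition is the exact counterpart of the first order statement in Theorem \ref{thm:xie}. It does not require a triangulation of the family at $x$.

\begin{prop}\label{prop:constant}
If $\alpha=(v,m)\in J_j$, then $f_\alpha=q_v$ identically on $Y_j$.
\end{prop}

\begin{proof}
We drop $v$ from the notation and write $J=J_j$. Consider on $Y_j$ the $(\varphi,\Gamma)$-module
$$\mathcal{D}=\BD_\rig\big(\wedge^m\rho|_{G_{K_v}}\big)(\eta^{-1}),\qquad \eta=\delta_1\cdots\delta_m\cdot\unr(f_\alpha).$$
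Its cohomology is computed by a perfect complex whose formation commutes with base change \cite[Theorems 4.4.3 and 4.4.5]{KPX}. Hence
$$C=\{y\in Y_j:\ H^0(\mathcal{D}_y)\ne0\}$$
is Zariski closed.

Let $y\in Y_j$ be classical. Since $s_\alpha=0$ on $Y_j$, formula \eqref{eq:phi} gives $f_\alpha(y)=\phi_{m+1}(y)/\phi_m(y)$. So $\CR(\eta_y)$ has Frobenius eigenvalue
$$\psi(y)=\phi_1(y)\cdots\phi_{m-1}(y)\,\phi_{m+1}(y),$$
and at each embedding its Hodge--Tate weight is the smallest one of $\wedge^m\rho_y$. The weights of $\mathcal{D}_y$ are therefore non-negative, and $H^0(\mathcal{D}_y)=\BD_\cris(\mathcal{D}_y)^{\varphi=1}$. In other words, $y\in C$ if and only if the Weil--Deligne representation of $\wedge^m\rho_y$ has a Frobenius eigenvector of eigenvalue $\psi(y)$ that is killed by $N$.

At $x$ we have $\phi_i=q^{i-1}\phi_1$, and there is an eigenbasis $\epsilon_1,\dots,\epsilon_n$ with $N\epsilon_1=0$ and $N\epsilon_{i+1}=\epsilon_i$. The eigenspace of $\psi(x)$ in the $m$-th exterior power is the line spanned by $\epsilon_1\wedge\dots\wedge\epsilon_{m-1}\wedge\epsilon_{m+1}$. The operator $N$ sends this vector to $\epsilon_1\wedge\dots\wedge\epsilon_m\ne0$. So $x\notin C$.

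Suppose now that $f_\alpha-q$ is not identically zero on $Y_j$. Let $Y_j'$ be the open subset on which
$$f_\alpha\neq q,\qquad a_l/a_i\ne1\ \ (l\ne i),\qquad a_l/a_i\neq q\ \ (l\ne i+1).$$
The last two conditions hold at $x$, and $Y_j$ is irreducible, so $Y'_j$ is dense. Let $y\in Y_j'$ lie above a large integral $s$, and let $i<l$. By \eqref{eq:phi},
$$\phi_l(y)/\phi_i(y)=(a_l/a_i)(y)\cdot q^{s_i+\dots+s_{l-1}}.$$
The exponent is either zero or large, and the units $a_l/a_i$ have bounded valuation on the affinoid $Y_j$. It follows that the $\phi_i(y)$ are distinct, and that for any two indices $\phi_l(y)=q\phi_i(y)$ can only happen when $l=i+1$ and $i\ne m$. So on an eigenbasis at $y$ we have $N\epsilon_1=N\epsilon_{m+1}=0$, and $N\epsilon_{i+1}$ is a multiple of $\epsilon_i$ for all $i$. Then $N$ kills $\epsilon_1\wedge\dots\wedge\epsilon_{m-1}\wedge\epsilon_{m+1}$, which means that $y\in C$.

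These points $y$ are Zariski dense by Proposition \ref{prop:chain}. Hence $C=Y_j$, which contradicts $x\notin C$.
\end{proof}

\begin{prop}\label{prop:nonconstant}
If $\alpha=(v,m)\notin J_j$, then $f_\alpha$ is not constant on $Y_j$.
\end{prop}

\begin{proof}
Otherwise $f_\alpha=f_\alpha(x)=q_v$ on $Y_j$. By \eqref{eq:phi} we get $\phi_{v,m+1}(y)/\phi_{v,m}(y)=q_v^{1+s_\alpha}$ at every classical point $y\in Y_j$, and $s_\alpha$ can be taken arbitrarily large. But the corresponding automorphic representation is tempered at $v$, so this ratio has complex absolute value at most $q_v^{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flag}]
We have $\alpha_j\in J_{j-1}$ and $\alpha_j\notin J_j$. Apply Propositions \ref{prop:constant} and \ref{prop:nonconstant}.
\end{proof}

\subsection{A lemma on differentials}

\begin{lem}\label{lem:jacobian}
Let $Y_0\subset\dots\subset Y_e$ be closed immersions of reduced irreducible affinoid spaces over $E$ with $\dim Y_j=j$. Let $g_1,\dots,g_e\in\CO(Y_e)$ be such that $g_j$ vanishes identically on $Y_{j-1}$ but not on $Y_j$. Then $\dd g_1\wedge\dots\wedge\dd g_e$ is nowhere zero on some dense, smooth, Zariski open subset of $Y_e$.
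\end{lem}

\begin{proof}
We argue by induction on $e$, the case $e=0$ being empty. Let $\widetilde Y$ be the normalization of $Y_e$. Let $D$ be a reduced irreducible component of the inverse image of $Y_{e-1}$ that maps onto $Y_{e-1}$. It has codimension one in $\widetilde Y$. The space $\widetilde Y$ is smooth outside a subset of codimension two, and the finite map $D\to Y_{e-1}$ is generically \'etale because $E$ has characteristic zero. By induction we can therefore choose $y\in D$, smooth on both $D$ and $\widetilde Y$, at which $\dd g_1,\dots,\dd g_{e-1}$ form a basis of the cotangent space of $D$.

Let $z$ be a local equation of $D$ at $y$. The completed local ring of $\widetilde Y$ at $y$ is the ring of power series in $g_1-g_1(y),\dots,g_{e-1}-g_{e-1}(y)$ and $z$ over the residue field. In this ring $g_e$ is nonzero and divisible by $z$. Hence $\partial g_e/\partial z\neq0$, and
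$$\dd g_1\wedge\dots\wedge\dd g_e=\frac{\partial g_e}{\partial z}\,\dd g_1\wedge\dots\wedge\dd g_{e-1}\wedge\dd z$$
is not identically zero on the smooth locus of $\widetilde Y$. As $\widetilde Y$ is irreducible and birational to $Y_e$, the lemma follows.
\end{proof}

Taking $g_j=f_{\alpha_j}-f_{\alpha_j}(x)$ and using Theorem \ref{thm:flag}, we obtain:

\begin{cor}\label{cor:jacobian}
The form $\bigwedge_{\alpha\in\Delta}\dd f_\alpha$ is nowhere zero on a dense, smooth, Zariski open subset of $Y_e$.
\end{cor}

\section{Density of Steinberg points}\label{sec:st}

\begin{prop}\label{prop:steinberg}
Let $t\in\BT_\fm$. If $t(\pi)=0$ for all Steinberg $\pi$ belonging to $\fm$, of all weights, then $t=0$.
\end{prop}

We regard $\BT_\fm$ as a direct factor of $\BT$, so that $t(\pi)=0$ whenever $\pi$ does not belong to $\fm$. Let $\mathfrak{a}\subset\BT_\fm$ be the ideal of elements that vanish at all Steinberg points. We first pass from Steinberg representations of varying weight to square integrable representations of weight zero.

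\begin{lem}\label{lem:discrete}
If $t\in\mathfrak{a}$, then $t(\pi)=0$ for every $\pi$ of weight zero with $\pi_p$ square integrable.
\end{lem}

\begin{proof}
Let $\mathcal{P}=\prod_{v\in S_p}(\CO_v^{n-1}\times\CO_v^\times)$ be the profinite set of characteristic polynomials of compact elements of $G_p$. We view functions on $\mathcal{P}$ as class functions on compact subgroups of $G_p$. We also view them as class functions on $\CO_B^\times=\prod_v\CO_{B_v}^\times$, where $B_v$ is a central division algebra of degree $n$ over $K_v$.

Let $\mathfrak{f}$ run over the faces of the chamber fixed by $I$ in the reduced building of $G_p$. Let $K_{\mathfrak f}$ be the parahoric subgroup of $\mathfrak f$ and $e_{\mathfrak f}$ its Haar probability measure. Put $\xi=\sum_{\mathfrak f}(-1)^{\dim\mathfrak f}e_{\mathfrak f}$. By Kottwitz's computation for Euler--Poincar\'e functions \cite[Theorem 2]{Kot}, the regular semisimple orbital integrals of $\xi$ vanish on non-elliptic classes, and on elliptic classes they equal those of the Haar probability measure of $\CO_B^\times$. This matching is preserved when both measures are multiplied by a locally constant function $\theta$ on $\mathcal{P}$. The Weyl integration formula and the Jacquet--Langlands character identity \cite{DKV} give, for an irreducible tempered $\pi_p$,
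\begin{equation}\label{eq:EP}
\tr\pi_p(\theta\xi)=
\begin{cases}
(-1)^e\displaystyle\int_{\CO_B^\times}\theta\cdot\tr\mathrm{JL}(\pi_p)&\text{if $\pi_p$ is square integrable,}\\[2mm]
0&\text{otherwise.}
\end{cases}
\end{equation}
(In the second case $\pi_p$ is parabolically induced, so its character vanishes on regular elliptic elements.) For $\theta=1$ the value is $(-1)^e$ if $\pi_p$ is an unramified twist of the Steinberg representation, and zero otherwise.

For a compact open $K\subset G_p$, the module $\CO[[X]]$ of measures on $X$ is finite free over $\CO[[K]]$, and $S(K,V)=\Hom_{\CO[[K]]}(\CO[[X]],V)$ for every continuous finite-dimensional representation $V$. An element $t\in\BT_\fm$ acts on $\CO[[X]]$ by a matrix over $\CO[[K]]$. The sum of its diagonal entries is a bounded measure $\mu_{t,K}$ on $K$ with
$$\tr\big(t\mid S(K,V)\big)=\int_K\tr V\,\dd\mu_{t,K}$$
for all $V$. Let $\nu_t$ be the bounded measure on $\mathcal{P}$ obtained by pushing forward $\sum_{\mathfrak f}(-1)^{\dim\mathfrak f}\mu_{t,K_{\mathfrak f}}$.

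The character of $V_\lambda$ is a function on $\mathcal{P}$. All $\pi$ belonging to $\fm$ are tempered at $p$, so \eqref{eq:EP} with $\theta=1$ gives
$$\int_{\mathcal{P}}\tr V_\lambda\,\dd\nu_t=(-1)^e\sum_{\pi\text{ Steinberg of weight }\lambda}m(\pi)\,t(\pi).$$
The characters of the $V_\lambda$ span a space that contains all $\BQ_p$-polynomial functions on $\mathcal{P}$, and these are dense in $C(\mathcal{P},E)$. Hence $\nu_t=0$ for $t\in\mathfrak{a}$.

Let $\theta$ be locally constant. On each $K_{\mathfrak f}$ it is a linear combination of characters of smooth representations $V$, and $\dim(\pi_p\otimes V)^{K_{\mathfrak f}}=\tr\pi_p(\tr V\cdot e_{\mathfrak f})$. So for $t\in\mathfrak a$ we get the finite sum
$$0=\int_{\mathcal{P}}\theta\,\dd\nu_t=\sum_{\pi\text{ of weight }0}m(\pi)\,t(\pi)\tr\pi_p(\theta\xi).$$
Let $\tau$ be an irreducible smooth representation of $\prod_vB_v^\times$. Elements of $B_v^\times$ with the same reduced characteristic polynomial are conjugate. So the character of $\tau^\vee$ on $\CO_B^\times$ comes from a locally constant function on a closed subset of $\mathcal{P}$, which we extend to a locally constant $\theta$ on $\mathcal{P}$. By \eqref{eq:EP},
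$$\sum_{\pi}m(\pi)\,\dim\Hom_{\CO_B^\times}\big(\tau,\mathrm{JL}(\pi_p)\big)\cdot t(\pi)=0,$$
where $\pi$ has weight zero and $\pi_p$ is square integrable. The coefficients are non-negative integers, and the identity also holds for $tt'$ with any $t'\in\BT$. By the linear independence of distinct characters of $\BT$, we get $t(\pi)=0$ whenever the coefficient of $\pi$ is positive. It remains to take $\tau=\mathrm{JL}(\pi_p)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:steinberg}]
We follow the congruence argument of \cite[\S7]{Sch}; see also \cite{EP,FS}. For $v\in S_p$ choose $\beta_v\in\mathrm{M}_n(\CO_v)$ whose characteristic polynomial is irreducible modulo $\varpi_v$. Choose an additive character $\psi_v$ of $K_v$ that is trivial on $\CO_v$ but not on $\varpi_v^{-1}\CO_v$. For $a\ge1$ define a character of $K_v(a)=1+\varpi_v^a\mathrm{M}_n(\CO_v)$ by
$$\psi_{v,a}(1+z)=\psi_v\big(\varpi_v^{-2a}\tr(\beta_vz)\big).$$
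Its order $p^{c_v(a)}$ tends to infinity with $a$. Each nontrivial power of $\psi_{v,a}$ restricts, for some $a'\geq a$, to a character of $K_v(a')/K_v(a'+1)$ given by a unit multiple of $\beta_v$. An irreducible smooth representation of $\GL_n(K_v)$ containing such a character is supercuspidal \cite{Cary}.

Let $K_v(a)$ act on $\CO[T]/(1+T+\dots+T^{p^{c_v(a)}-1})$ through $\psi_{v,a}$, whose image we identify with the cyclic group generated by $T$. Let $L_a$ be the tensor product of these modules over $v$, a representation of $K(a)=\prod_v K_v(a)$. It is free over $\CO$. The space $S(K(a),L_a)\otimes\Qpbar$ only involves $\pi$ of weight zero with $\pi_p$ supercuspidal. So any $t\in\mathfrak{a}$ kills $S(K(a),L_a)$, by Lemma \ref{lem:discrete}.

Setting $T=1$ shows that $L_a$ has the trivial quotient $\CO/p^{c(a)}$, where $c(a)=\min_vc_v(a)$. By exactness $t$ kills $S(K(a),\CO/p^{c(a)})$. Letting $a\to\infty$, we see that $t$ kills $C(X,\CO)$. Hence $t=0$.
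\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:family}]
Let $Y=Y_e$ be as in Proposition \ref{prop:chain}. Part 1 is Corollary \ref{cor:jacobian}. We prove part 2 in three steps.

\emph{Regular refinements.} Let $y\in Y$ lie above a large integral $s\in\CW$. Then $y$ comes from an automorphic representation $\pi$ of weight $\lambda+s\omega$. The $a_{v,j}$ have bounded valuation on $Y$, so by \eqref{eq:phi} the ratio $\phi_{v,l}(y)/\phi_{v,i}(y)$ has large valuation for $i<l$. No ratio of two eigenvalues is then $1$ or $q_v$. So $N=0$, the representation $\rho_y$ is crystalline at $v$, and $\pi_v$ is unramified.

Let $\CF$ be the ordering \eqref{eq:phi}. Consider the sub-$\varphi$-module of $\BD_\cris$ belonging to the first $m$ eigenvalues. Its Newton number exceeds the smallest possible Hodge number in rank $m$ by a fixed multiple of the valuation of $(\delta_{v,1}\cdots\delta_{v,m})(\varpi_v)$ at $y$. This is bounded on $Y$. If its Hodge--Tate weights at some embedding were not the $m$ smallest ones, its Hodge number would exceed that minimum by at least a fixed positive multiple of $s_{v,m}$. For large $s$ this contradicts weak admissibility. Thus $\CF$ is regular, and the triangulation has parameters $\delta_{v,j}$ at $y$. It is the only triangulation with these parameters, as the Frobenius eigenvalues are distinct.

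\emph{A good open set.} We have shown that the family $\BD_\rig(\rho|_{G_{K_v}})$ on $Y$ is strictly trianguline with parameters $(\delta_{v,j})_j$ at a Zariski dense set of points. By \cite[Corollary 6.3.10]{KPX} such a family has, over a dense Zariski open subset, a filtration whose graded pieces are the $\CR(\delta_{v,j})$ twisted by line bundles on the base. Let $Y'\subset Y$ be a dense Zariski open subset on which this holds for all $v\in S_p$, on which $Y\to\CW$ is \'etale, and on which $\bigwedge_\alpha\dd f_\alpha$ has no zero.

The image of $Y\setminus Y'$ in $\CW$ is contained in the zero locus of a nonzero element of $A$. This locus meets $(p^c\BZ_p)^\Delta$ in a closed set of Haar measure zero. So the $s\in(b\BN)^\Delta$ that are large and lie outside this image have density one.

\emph{The $\CL$-invariant.} Let $y$ lie above such an $s$, and enlarge $E$ so that $y$ is rational. A tangent vector $\xi\in T_yY$ defines a deformation of $r_\pi$ to the dual numbers with fixed multiplier, hence a class in $H^1(G_{F^+,S},\ad r_\pi)$. Let $c(\xi)\in H^1(G_{F^+,S},W)$ be its trace zero part. Since $y\in Y'$, the deformation is triangulated at each $v\in S_p$ with parameters $\delta_{v,j}$. Therefore $c(\xi)_v\in H^1(\fb_v)$, and by \eqref{eq:delta}, for $\alpha=(v,m)$,
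$$c(\xi)_{v,m+1}-c(\xi)_{v,m}=\dd\log\frac{\delta_{v,m+1}}{\delta_{v,m}}(\xi)=\dd\log f_\alpha(\xi)\cdot\ord_v-\dd s_\alpha(\xi)\cdot\log_v .$$
Comparing with \eqref{eq:lw}, we get a linear map $c:T_yY\to\Sel(\pi,\CF)$ with
$$w\circ c=(\dd s_\alpha)_\alpha,\qquad \ell\circ c=(\dd\log f_\alpha)_\alpha .$$
Both compositions are isomorphisms onto $E^\Delta$, by the choice of $Y'$. As $w$ is injective by Lemma \ref{lem:inj}, the maps $c$, $w$ and $\ell$ are all isomorphisms. Hence
\begin{equation}\label{eq:final}
\CL(\pi,\CF)=\det\Big(\frac{\partial\log f_\alpha}{\partial s_\beta}(y)\Big)_{\alpha,\beta\in\Delta}\neq0 .
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $t\in\BT_\fm$ vanishes at all $\pi$ as in the theorem. Let $\pi_0$ be any Steinberg representation belonging to $\fm$, and let $Y$ be the family of Theorem \ref{thm:family}. The points of $Y$ at which we proved \eqref{eq:final} are Zariski dense in $Y$, by Proposition \ref{prop:chain}. So the image of $t$ in $\CO(Y)$ is zero, and in particular $t(\pi_0)=0$. Proposition \ref{prop:steinberg} now gives $t=0$.
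\end{proof}

\begin{rem}
If $\lambda=0$, the operators $U_{v,m}$ have norm at most one, and they act on $\pi_{0,p}^I$ by units. We may then take $h=0$, and all points of $Y$ are ordinary. This gives the statement on Hida families made in the introduction.
\end{rem}

\section{Relation with the Fontaine--Mazur $\CL$-invariants}\label{sec:rel}

Suppose that $K_v=\BQ_p$ for all $v\in S_p$, that $Y$ is \'etale over $\CW$ at $x$, and that the triangulations extend to $x$. Then Theorem \ref{thm:xie} says that the matrix $(\partial\log f_\alpha/\partial s_\beta)$ is diagonal at $x$, with the Fontaine--Mazur invariants $\CL_\alpha(\pi_0)$ as its entries. So near $x$ the determinant in \eqref{eq:final} is an analytic function. Its value at $x$ is the local quantity $\prod_\alpha\CL_\alpha(\pi_0)$, and its values at the crystalline points considered above are their global invariants.

If all $\CL_\alpha(\pi_0)$ were known to be nonzero, it would follow at once that this function is not identically zero. Corollary \ref{cor:jacobian} reaches the same conclusion without that information, because Lemma \ref{lem:jacobian} allows $f_{\alpha_j}-f_{\alpha_j}(x)$ to vanish along $Y_{j-1}$ to any finite order. For the same reason the method says nothing about the value at $x$ itself. It also says nothing about a component of the eigenvariety that contains no Steinberg point.

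\end{document}
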